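\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The exponent in the gcd inequality]{On the exponent in the gcd inequality for abelian varieties over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

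\begin{abstract}
A curve of genus $g$ and degree $N$ in a complex abelian variety, not mapping onto an elliptic curve, is known to pass through the origin $O(N^{2/3}g^{1/3})$ times. We prove that, in any fixed abelian variety and at the cost of a factor $(\log g)^2$, the exponent $2/3$ can be replaced by any $\eps>0$. We deduce an $abc$ inequality on abelian surfaces with the same error term, and obtain a Manin--Mumford bound which is almost linear in $g+N$. The proof combines the determinant method with a B\'ezout inequality for abelian integrals which holds on average over the curve.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{The gcd problem}

Let $A$ be a complex abelian variety with an ample line bundle $L$, and let $f\colon X\to A$ be a morphism from a smooth connected projective curve of genus $g$. We call $f$ \emph{non-elliptic} if its image is neither a point nor a translate of an elliptic curve; this forces $g\geq2$. Regarded as a point of $A$ over the function field $\bC(X)$, such a morphism has a height and a \emph{greatest common divisor},
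\[
N=\deg f^*L \qquad\text{and}\qquad \gcd(f)=\deg f^{-1}(0)\,,
\]
where the fibre is taken as a scheme. When $A$ is a product of two elliptic curves, $\gcd(f)$ measures the common part of the denominators of the two components of $f$. When $f$ is birational onto its image, it is the multiplicity of that image at the origin.

One always has $\gcd(f)\ll N$. Silverman explained that Vojta's conjecture predicts a much smaller gcd \cite{silverman}. Over number fields this was recently proved for abelian surfaces by Levin \cite{levin}, and over a fixed function field there is a general theorem of Gao \cite{gao}. Our concern is with what happens when the function field varies:\smallskip

\noindent How large can $\gcd(f)$ be when both $N$ and $g$ are allowed to grow?\smallskip

A count of parameters suggests that the answer should be roughly $g$, since maps from curves of genus $g$ have $O(g)$ moduli and each passage through the origin should use up at least one of them. Nothing smaller is possible. Indeed, composing a fixed $f$ with an \'etale cover of $X$ and with multiplication by an integer on $A$ produces examples with $\gcd(f)\gg g$ in which both $g$ and $N/g$ are arbitrarily large.

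The known upper bounds are a long way from this. For the torus $\mathbb G_m^2$ in place of $A$, Corvaja and Zannier proved a bound with exponent $2/3$ in the height, by means of a Wronskian \cite[Corollary~2.3]{cz}. Dolce and Zucconi recently obtained its abelian counterpart
\begin{equation}\label{eq:two-thirds}
\gcd(f)\leq 5N^{2/3}(g-1)^{1/3}\,,
\end{equation}
improving on an estimate which follows from work of Yamanoi \cite[Theorem~5.2 and \S2.3]{dz}. Using the point-counting theorem of Binyamini--Novikov--Zak \cite{bnz}, they also showed that $\gcd(f)\leq k(g)(1+\log N)^{\alpha(g)}$. The dependence of $k$ and $\alpha$ on $g$ is unspecified, so this gives nothing when, say, $N$ is a power of $g$. The correct exponent in \eqref{eq:two-thirds} was thus left open. We prove that, up to a logarithmic factor, every positive exponent is admissible.

\begin{theoremABC}\label{thm:gcd}
For every $\eps>0$ there is a constant $C=C(A,L,\eps)$ such that
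\[
\gcd(f)\leq C\,g\,(\log g)^2\,(1+N/g)^\eps
\]
for every curve $X$ and every non-elliptic $f\colon X\to A$. In particular, for $\eps\leq1$ we have $\gcd(f)\ll N^\eps g^{1-\eps}(\log g)^2$.
\end{theoremABC}

\begin{remark}
The examples above show that the power of $g$ cannot be lowered. We do not know whether the factor $(\log g)^2$ is needed. Our constant depends on $A$, whereas those of \cite{dz} do not, and for bounded genus the polylogarithmic bound of \cite{dz} is the stronger one.
\end{remark}

On a surface, the tangencies between $f$ and a fixed curve can be read as common divisors. This leads to an $abc$ inequality with the same error term.

\begin{theoremABC}\label{thm:abc}
Suppose that $A$ is a surface, and let $D\subset A$ be a smooth curve. For every $\eps>0$ there is a constant $C=C(A,L,D,\eps)$ such that
\[
\deg f^*D-\#f^{-1}(D)\leq C\,g\,(\log g)^2\,(1+N/g)^\eps
\]
for every non-elliptic $f\colon X\to A$ whose image is not contained in $D$. Here $\#f^{-1}(D)$ counts points without multiplicity.
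\end{theoremABC}

\subsection{Torsion points and zero counting}

Dividing $f$ by an integer turns passages through the origin into torsion points. Theorem~\ref{thm:gcd} will accordingly be deduced from the following statement.

\begin{theoremABC}\label{thm:count}
For every $\eps>0$ there is a constant $C=C(A,L,\eps)$ with the following property. For every non-elliptic $f\colon X\to A$ and every $m\geq1$, the number of $x\in X$ such that $f(x)$ is torsion of order at most $m$ is at most
\[
C\,m^\eps\,(g+N)\bigl(\log(g+N)\bigr)^2\,.
\]
\end{theoremABC}

Over a number field the parameter $m$ can be eliminated by the argument of Pila and Zannier \cite{pz}.

\begin{theoremABC}\label{thm:mm}
Suppose that $A$ is defined over a number field $K$. Let $X_0\subset A$ be a geometrically integral curve of geometric genus $g\geq2$ and degree $N$, defined over a finite extension $K'/K$. Then the number of torsion points on $X_0$ is at most $C\,[K':K]^\eps(g+N)^{1+\eps}$, where $C$ depends only on $A/K$, $L$ and $\eps$.
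\end{theoremABC}

For comparison, the bound of Galateau and Mart\'inez \cite{gm} is independent of $K'$ but quadratic in $N$.

As in \cite{pz,dz}, we regard the points in Theorem~\ref{thm:count} as rational points on a transcendental surface, and apply the determinant method of Bombieri and Pila \cite{bp}. Two new steps are needed in order to lose only one power of $g$.

The first is a zero estimate. The determinant method covers $X$ by small discs and gives a different polynomial in abelian integrals on each. The number of zeros of one of these polynomials in its own disc may grow with $g$. We will show, however, that \emph{on average} over $X$ this number is logarithmic (Theorem~\ref{thm:bezout}). The proof is a descending induction over rational subspaces of polynomials, and needs no Diophantine information about the periods of $A$.

The second is an interpolation argument. The coordinates which take rational values at torsion points are harmonic rather than holomorphic, so the determinant method at first gives only real-analytic equations, to which the zero estimate does not apply. We solve these equations for the harmonic coordinates, pass to a branched cover on which the solutions are bounded, and apply the determinant method again. This yields holomorphic equations.

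\subsection*{Structure of the paper}

In \S\ref{s:hyperbolic} we reduce to maps which are Lipschitz for the hyperbolic metric, and introduce the polynomials to be used. The zero estimate occupies \S\ref{s:bezout}. The two interpolations are carried out in \S\ref{s:interpolation}, which completes the proof of Theorem~\ref{thm:count}. The other three theorems are deduced in \S\ref{s:consequences}.

\section{Curves in the hyperbolic metric}\label{s:hyperbolic}

Write $A=\bC^d/\Lambda$ and fix a Hermitian norm on $\bC^d$. Write $X=\Gamma\backslash\bH$, where $\bH$ is the hyperbolic plane, so that $X$ has area $4\pi(g-1)$. The morphism $f$ lifts to a holomorphic map $\tilde f\colon\bH\to\bC^d$ with $\tilde f(\gamma z)=\tilde f(z)+\lambda_\gamma$, and we call $\gamma\mapsto\lambda_\gamma\in\Lambda$ the \emph{monodromy}. Open balls in $\bH$ and $X$ are written $B(x,r)$ and $B_X(x,r)$, and $dx$ is hyperbolic area.

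Implied constants may depend on $A$, $L$, $\eps$, and on any radii and degrees which have been fixed. They never depend on $X$, on $f$, or on the parameters $m$ and $R$.

We use two standard consequences of unfolding. If $\Phi$ is a function on $\bH\times\bH$ invariant under the diagonal action of $\Gamma$, and is non-negative or integrable on the quotient, then
\begin{equation}\label{eq:unfold}
\int_X\int_\bH\Phi(x,y)\,dy\,dx=\int_X\int_\bH\Phi(x,y)\,dx\,dy\,.
\end{equation}
If $\Sigma\subset X$ is finite, with preimage $\tilde\Sigma\subset\bH$, and $v(r)$ is the area of a disc of radius $r$ in $\bH$, then
\begin{equation}\label{eq:average}
\int_X\#\bigl(\tilde\Sigma\cap B(x,r)\bigr)\,dx=v(r)\,\#\Sigma\,.
\end{equation}

\subsection{Branched covers}

\begin{lemma}\label{lem:cover}
For every finite set $Z\subset X$ there is a connected cover $\pi\colon Y\to X$ of degree $4$, totally ramified over $Z$, with $g(Y)\ll g+\#Z$. The map $\pi$ does not increase hyperbolic distances.
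\end{lemma}
\begin{proof}
Add at most four points to make $\#Z$ a positive multiple of $4$. There is then a homomorphism $\pi_1(X\smallsetminus Z)\to\bZ/4$ sending the loop around each puncture to $1$, and we take the corresponding cover. The assertions follow from the Riemann--Hurwitz formula and the Schwarz--Pick lemma.
\end{proof}

These covers are useful because of a classical normality criterion.

\begin{lemma}\label{lem:fermat}
Let $\varphi$ be a non-constant meromorphic function on a disc, which takes the values $0$, $1$ and $\infty$ only with multiplicities divisible by $4$. Then $\varphi$ is Lipschitz from the Poincar\'e metric of the disc to the spherical metric, with an absolute constant.
\end{lemma}
\begin{proof}
Both $\varphi$ and $1-\varphi$ have meromorphic fourth roots. So $\varphi$ factors through the Fermat quartic, which is compact and hyperbolic, and we apply Schwarz--Pick.
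\end{proof}

\begin{lemma}\label{lem:tame}
There is a constant $C_0$, depending only on $A$, with the following property. For every non-elliptic $f\colon X\to A$ there is a cover $\pi\colon Y\to X$ with $g(Y)\ll g+N$ such that $f\circ\pi$ is $C_0$-Lipschitz from the hyperbolic metric to the flat metric.
\end{lemma}
\begin{proof}
Fix a projective embedding of $A$. Consider the ratios of those homogeneous coordinates which do not vanish identically on $f(X)$. They are meromorphic functions on $X$ of degree $O(N)$. Apply Lemma~\ref{lem:cover} to the set of points where a non-constant ratio equals $0$, $1$ or $\infty$. By Lemma~\ref{lem:fermat}, all the ratios are uniformly Lipschitz on $Y$. Dividing at each point by the largest coordinate, we see that $f\circ\pi$ is uniformly Lipschitz for the Fubini--Study metric. On $A$ this metric is comparable with the flat one.
\end{proof}

We call $f$ \emph{tame} if it is non-elliptic and $C_0$-Lipschitz. By Schwarz--Pick, tameness is inherited by covers of $X$.

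\subsection{Polynomials in two abelian integrals}

\begin{lemma}\label{lem:independent}
If $f$ is non-elliptic, then two of the $d$ components of $\tilde f$ are algebraically independent over $\bC$.
\end{lemma}
\begin{proof}
Let $W\subseteq\bC^d$ be the complex span of the monodromy. Modulo $W$, the map $\tilde f$ descends to $X$ and so is constant. If $\dim W\leq1$, then $f(X)$ is a point or a compact orbit of a one-parameter subgroup, which we have excluded. So some two coordinates map $W$ onto $\bC^2$. The Zariski closure of the image of $\tilde f$ in this $\bC^2$ is invariant under a Zariski-dense group of translations, hence is all of $\bC^2$.
\end{proof}

There are finitely many pairs of coordinates, so we may assume that the pair in question is always $(w_1,w_2)$. A non-zero polynomial $P(w_1,w_2)$ then gives a non-zero holomorphic function $P\circ\tilde f$ on $\bH$.

The coordinates of the elements of $\Lambda$ generate a field $\bQ(\theta_1,\dots,\theta_s,\alpha)$, where the $\theta_i$ are algebraically independent and $\alpha$ is integral over $\bZ[\theta]$, say of degree $s'$. After rescaling $\bC^d$, we may assume that these coordinates lie in $\cO=\bZ[\theta,\alpha]$. The monomials in $\theta,\alpha,w_1,w_2$ of degree less than $s'$ in $\alpha$ form a $\bZ$-basis of $\cO[w_1,w_2]$. We write $|P|$ for the largest absolute value of a coefficient of $P$ in this basis.

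Give each $\theta_i$ weight $1$. Give $\alpha$ a positive weight so large that no term of its minimal polynomial outweighs the leading term. Give $w_1$ and $w_2$ a positive weight no smaller than that of any basis monomial occurring in a coordinate of an element of $\Lambda$. Let $E_k$ be the $\bZ$-span of the basis monomials of weight at most $k$. Then $E_k$ has finite rank, $E_kE_l\subseteq E_{k+l}$, and $E_k$ is stable under translation by $\Lambda$.

For $\lambda\in\Lambda$, define a norm on $E_k\otimes\bR$ by $|P|_\lambda=|P(\,\cdot+\lambda)|$. Translations act by commuting unipotent matrices, so
\begin{equation}\label{eq:norms}
|P|_\lambda\ll\bigl(1+|\lambda-\lambda'|\bigr)^{O(1)}\,|P|_{\lambda'}\,.
\end{equation}
Elements of $E_k\otimes\bR$ also define functions on $\bH$. Some non-zero elements may define the zero function, but no non-zero element of $E_k$ does.

\section{B\'ezout's inequality on average}\label{s:bezout}

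Throughout this section $f$ is tame. We fix $k$, and write $E=E_k$ and $n$ for its rank. For $x\in\bH$, let $\nu(x,R)$ be the largest number of zeros in $B(x,1)$ of a function
\[
z\mapsto P(\tilde f(z)-\lambda)\,,
\]
where $P\in E$ is non-zero with $|P|\leq R$, and $\lambda\in\Lambda$ satisfies $|\lambda-\tilde f(x)|\leq R$. This is a $\Gamma$-invariant function of $x$. We will prove

\begin{theorem}\label{thm:bezout}
For all $R\geq g$ we have $\displaystyle\int_X\nu(x,R)\,dx\ll g\log R$.
\end{theorem}

The comparison of subharmonic functions below is in the spirit of Eremenko and Sodin's approach to value distribution \cite{es}. The device of controlling two competing rational subspaces through their sum is familiar from the geometry of numbers, as in \cite{emm}.

\subsection{Subharmonic functions}

Subharmonic functions are understood not to be identically $-\infty$. We write $\mu_u=\frac1{2\pi}\Delta u$ for the Riesz measure of $u$, and $\|\cdot\|_{x,r}$ for the $L^1$-norm on $B(x,r)$. Integrating against a cutoff function shows that for fixed $r<r'$ we have
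\begin{equation}\label{eq:mass}
\mu_u(B(x,r))\leq\mu_v(B(x,r'))+O\bigl(\|u-v\|_{x,r'}\bigr)\,.
\end{equation}

\begin{lemma}\label{lem:harnack}
Fix $r\geq2$. Let $u,u',v$ be subharmonic on $\bH$, with $u,u'\leq v$ and $\mu_v(B(x,r+1))\leq e$.
\begin{enumerate}
\item[(a)] If $B(y,1)\subseteq B(x,r)$, then $\|v-u\|_{x,r}\ll e+\|v-u\|_{y,1}$.
\item[(b)] If $v\leq\max(u,u')+e$, then $\min\bigl(\|v-u\|_{x,r},\|v-u'\|_{x,r}\bigr)\ll e$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Riesz decomposition on $B(x,r+1)$ we have $v=h-p$, where $h$ is harmonic and $p\geq0$ is a Green potential with $\|p\|_{x,r+1}\ll e$. The function $h-u$ is non-negative and superharmonic there. So the weak Harnack inequality gives
\[
\|v-u\|_{x,r}\leq\|h-u\|_{x,r}\ll\inf_{B(x,r)}(h-u)\,,
\]
and likewise for $u'$. For (a), bound the infimum by the mean of $(v-u)+p$ over $B(y,1)$. For (b), choose $z\in B(x,r)$ with $p(z)\ll e$. At this point one of $h-u$ and $h-u'$ is at most $p(z)+e$.
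\end{proof}

A subharmonic function on a compact surface has no Riesz mass. We need an approximate version of this fact.

\begin{lemma}\label{lem:glue}
Let $(u_x)_{x\in\bH}$ be a measurable family of subharmonic functions on $\bH$, taking finitely many values as $x$ ranges over any bounded set, such that $u_{\gamma x}(\gamma z)=u_x(z)$ for $\gamma\in\Gamma$. Suppose that
\[
\|u_x-u_{x'}\|_{x,3}\leq e(x)\qquad\text{whenever }\dist(x,x')\leq6\,,
\]
where $e$ is measurable and $\Gamma$-invariant. Then $\int_X\mu_{u_x}(B(x,1))\,dx\ll\int_Xe(x)\,dx$.
\end{lemma}
\begin{proof}
Fix a smooth kernel $\kappa(x,y)\geq0$ of integral $1$ which depends only on $\dist(x,y)$, is positive at distances $\leq1$, and vanishes at distances $\geq3$. Its Laplacian $\kappa'$ in the variable $y$ also depends only on the distance, and has integral $0$. The function $\bar u(y)=\int\kappa(x',y)u_{x'}(y)\,dx'$ is $\Gamma$-invariant and integrable on $X$. By \eqref{eq:unfold} we have $\int_X\int_\bH\kappa'(x,y)\bar u(y)\,dy\,dx=0$, and therefore
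\[
2\pi\int_X\int_\bH\kappa(x,y)\,d\mu_{u_x}(y)\,dx=\int_X\int_\bH\kappa'(x,y)\bigl(u_x(y)-\bar u(y)\bigr)\,dy\,dx\,.
\]
The inner integral on the left is $\gg\mu_{u_x}(B(x,1))$. The inner integral on the right is $\ll\int_{B(x,6)}\|u_x-u_{x'}\|_{x,3}\,dx'\ll e(x)$.
\end{proof}

\subsection{Local origins}

Let $\cN\subset\bH$ be the preimage of a maximal $1$-separated subset of $X$. Choose a measurable $\Gamma$-equivariant map $x\mapsto c(x)\in\cN$ with $\dist(x,c(x))\leq1$, restricting to the identity on $\cN$. We will measure polynomials near $c\in\cN$ from a lattice point $\lambda(c)$. The size of $\cN/\Gamma$ is not bounded in terms of $g$ when $X$ has short geodesics, so we arrange that $\lambda(c)$ rarely changes.

\begin{lemma}\label{lem:origins}
There is a map $\lambda\colon\cN\to\Lambda$ with $\lambda(\gamma c)=\lambda(c)+\lambda_\gamma$ and $|\lambda(c)-\tilde f(c)|\ll1$, having the following property. Call $c$ \emph{special} if $\lambda(c')\neq\lambda(c)$ for some $c'\in\cN$ with $\dist(c,c')\leq10$. Then there are $O(g)$ orbits of special points.
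\end{lemma}
\begin{proof}
Fix $\ell>0$ below the Margulis constant, such that $C_0\ell$ is less than the length of every non-zero vector of $\Lambda$. The points of $X$ which lie on an essential loop of length less than $\ell$ form the \emph{thin part}. It is a disjoint union of round annuli about closed geodesics, and their boundary circles have length $O(1)$; see \cite[Chapter~4]{buser}.

These geodesics have trivial monodromy, so $f$ lifts to a holomorphic map from each closed annulus to $\bC^d$. Such a lift has the same mean value on the two boundary circles, and varies by $O(1)$ along each. By the maximum principle, its image has diameter $O(1)$. We may therefore choose $\lambda$ equivariantly so that it is constant on each component of the preimage of the thin part. On the remaining orbits we take any equivariant choice of a nearest lattice point.

Every special point is now within distance $10$ of the thick part, so the injectivity radius there is $\gg1$. The images of the special points in $X$ are $1$-separated, and comparing areas shows that there are $O(g)$ of them.
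\end{proof}

Put $|P|_x=|P|_{\lambda(c(x))}$. A non-zero subspace $V\subseteq E\otimes\bR$ has \emph{height at most $R$ at $x$} if it is spanned by elements $P\in E$ with $|P|_x\leq R$. To such a subspace we attach the subharmonic function
\[
u_{V,x}(z)=\log\max\bigl\{|P(\tilde f(z))|\::\:P\in V,\ |P|_x\leq1\bigr\}\,,
\]
and we write $\mu_{V,x}$ for its Riesz measure. These definitions are $\Gamma$-equivariant, with $\gamma$ acting by $P\mapsto P(\,\cdot-\lambda_\gamma)$. By \eqref{eq:norms}, moving $x$ a bounded distance changes heights by a bounded factor, and changes $u_{V,x}$ by $O(1)$ uniformly on $\bH$.

If $V$ and $V'$ have height at most $R\geq2$ at $x$, then so does $V+V'$, and
\begin{equation}\label{eq:sum}
\max(u_{V,x},u_{V',x})\leq u_{V+V',x}\leq\max(u_{V,x},u_{V',x})+O(\log R)\,.
\end{equation}
To see the second inequality, extract a basis of $V+V'$ from the two spanning sets. Since its members are integral, Cramer's rule expresses any vector of $V+V'$ of norm at most $1$ in this basis with coefficients $O(R^n)$.

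\subsection{Proof of Theorem~\ref{thm:bezout}}

Let $T_j(x;r,R)$ be the maximum of $\mu_{V,x}(B(x,r))$ over the finitely many $V$ of dimension at least $j$ and height at most $R$ at $x$. Put $T_{n+1}=0$. When $V$ is the line spanned by $P$, the measure $\mu_{V,x}$ counts the zeros of $P\circ\tilde f$. So $\nu(x,R)\leq T_1(x;1,R^{O(1)})$ by \eqref{eq:norms}, and the theorem follows from the case $j=1$ of the next proposition.

\begin{proposition}
For each $1\leq j\leq n+1$ and each fixed $r$, we have
\[
\int_XT_j(x;r,R)\,dx\ll g\log R\qquad\text{for all }R\geq g\,.
\]
\end{proposition}
\begin{proof}
We use descending induction on $j$, the case $j=n+1$ being trivial. It is enough to carry out the inductive step for $r=1$. Indeed, we have $\mu_{V,x}(B(x,r))\ll\int_{B(x,r+1)}\mu_{V,x}(B(y,\frac12))\,dy$. By \eqref{eq:mass} this gives
\[
T_j(x;r,R)\ll\int_{B(x,r+1)}\bigl(T_j(y;1,CR)+1\bigr)\,dy
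\]
for a constant $C\geq1$, and we can apply \eqref{eq:unfold}.

We are going to select a smallest $j$-dimensional subspace at each point of $\cN$, and show that the resulting functions almost glue.\smallskip

\emph{Step 1: there are few scales.}
Let $b\ll1$ be a bound for $|\lambda(c)-\lambda(c')|$ when $\dist(c,c')\leq10$. Let $I$ be one more than $n$ times the number of special orbits, so that $I\ll g\leq R$. For $c\in\cN$ and $0\leq i\leq I$, let $\cV_c(i)$ be the set of $j$-dimensional subspaces which, for some $\lambda\in\Lambda$ with $|\lambda-\lambda(c)|\leq ib$, are spanned by elements $P\in E$ with $|P|_\lambda\leq R$. These sets are finite, non-empty and increasing in $i$.

By \eqref{eq:norms}, there is an $R_1\geq R$ with $\log R_1\ll\log R$ such that every sum of members of $\cV_c(I)$ has height at most $R_1$ at $c$. Write $M_c(V)$ for the mean of $u_{V,c}$ over $B(c,1)$, and put
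\[
e_0(c)=\log R+T_{j+1}(c;3,R_1)\,.
\]
If $U$ and $U'$ have height at most $R_1$ at $c$ and $\dim(U+U')>j$, then \eqref{eq:sum} and Lemma~\ref{lem:harnack}(b) give
\begin{equation}\label{eq:ultrametric}
M_c(U+U')\leq\max\bigl(M_c(U),M_c(U')\bigr)+O(e_0(c))\,.
\end{equation}

For real $t$, let $U_t$ be the sum of all $V\in\cV_c(I)$ with $M_c(V)\leq t$. If $U_t\neq0$, it can be built from at most $n$ of these subspaces, with the dimension increasing at each step. So $M_c(U_t)\leq t+C_1e_0(c)$ by \eqref{eq:ultrametric}, for a constant $C_1$. Taking $t=M_c(V)$, we obtain
\[
M_c(U_t)-C_1e_0(c)\leq M_c(V)\leq M_c(U_t)\,.
\]
The non-zero $U_t$ form a chain with at most $n$ members. Hence the numbers $M_c(V)$, for $V\in\cV_c(I)$, lie in a union of at most $n$ intervals of length $C_1e_0(c)$.\smallskip

\emph{Step 2: the selection.}
The minimum of $M_c$ on $\cV_c(i)$ is non-increasing in $i$. By Step~1, there are at most $n$ indices $i$ for which it drops by more than $C_1e_0(c)$ on passing from $i$ to $i+1$. By the choice of $I$, we can fix an $i<I$ at which no such drop occurs for any special $c$. Choose $V_c\in\cV_c(i)$ minimising $M_c$, equivariantly in $c$.

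Suppose that $\dist(c,c')\leq10$. Then $\cV_{c'}(i)\subseteq\cV_c(i+1)$, and if $c$ is not special we even have $\cV_{c'}(i)=\cV_c(i)$. In both cases,
\begin{equation}\label{eq:almost-minimal}
M_c(V_{c'})\geq M_c(V_c)-C_1e_0(c)\,.
\end{equation}

\emph{Step 3: the competitors.}
Choose $R_2\geq R_1$ with $R_2\ll R_1$, so that height at most $R_1$ at $c$ implies height at most $R_2$ at every point within distance $10$ of $c$. Put
\[
e(x)=\log R+T_{j+1}(x;11,R_2)\,.
\]
By the inductive hypothesis, $\int_Xe(x)\,dx\ll g\log R$. By \eqref{eq:mass}, we have $e_0(c)\ll e(x)$ whenever $\dist(c,x)\leq7$.

Let $\dist(c,x)\leq7$, and let $V\neq V_c$ be a $j$-dimensional subspace of height at most $R_2$ at $x$, with $M_c(V)\geq M_c(V_c)-C_1e_0(c)$. We claim that $W=V+V_c$ satisfies
\begin{equation}\label{eq:close}
\|u_{W,x}-u_{V,x}\|_{x,10}\ll e(x)\,.
\end{equation}
Since $\dim W>j$, we have $\mu_{W,x}(B(x,11))\leq e(x)$. So \eqref{eq:sum} and Lemma~\ref{lem:harnack}(b) show that \eqref{eq:close} holds either as stated or with $V_c$ in place of $V$. In the second case, our assumption on $M_c(V)$ shows that the non-negative function $u_{W,x}-u_{V,x}$ has mean $O(e(x))$ on $B(c,1)$. Lemma~\ref{lem:harnack}(a) then gives \eqref{eq:close}.\smallskip

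\emph{Step 4: gluing.}
Put $u_x=u_{V_{c(x)},x}$. Let $\dist(x,x')\leq6$, and write $c=c(x)$ and $c'=c(x')$. If $V_c=V_{c'}$, then $u_x-u_{x'}=O(1)$. Otherwise, \eqref{eq:almost-minimal} allows us to apply \eqref{eq:close} at $c$ with $V=V_{c'}$, and at $c'$ with $V=V_c$. The space $W$ is the same both times, so $\|u_x-u_{x'}\|_{x,3}\ll e(x)$. Lemma~\ref{lem:glue} now gives
\[
\int_X\mu_{u_x}(B(x,1))\,dx\ll g\log R\,.
\]

Finally, let $V$ be any $j$-dimensional subspace of height at most $R$ at $x$. It belongs to $\cV_{c(x)}(0)$, so either $V=V_{c(x)}$ or Step~3 applies to it. In the latter case $\mu_{V,x}(B(x,1))\ll e(x)$ by \eqref{eq:close} and \eqref{eq:mass}. Subspaces of larger dimension have mass at most $e(x)$ by definition. Thus $T_j(x;1,R)\ll\mu_{u_x}(B(x,1))+e(x)$, and integrating over $X$ completes the induction.
\end{proof}

\section{Interpolation}\label{s:interpolation}

We now turn to Theorem~\ref{thm:count}. By Lemma~\ref{lem:tame}, it suffices to prove the following.

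\begin{proposition}\label{prop:tame-count}
Let $f\colon X\to A$ be tame, and let $S$ be the set of points of $X$ whose image is torsion of order at most $m$. Then $\#S\ll m^{6\eps}g\,(\log gm)^2$.
\end{proposition}

Let $\xi_1,\dots,\xi_{2d}$ be the real coordinates on $\bC^d$ with respect to a basis of $\Lambda$. Then $w_1$ and $w_2$ are linear forms in the $\xi_j$ with coefficients in $\cO$. At a lift of a torsion point of order at most $m$, the $\xi_j$ are rational with a common denominator at most $m$.

We begin with two pieces of linear algebra. The first is the form in which we use the determinant method.

\begin{lemma}\label{lem:rank}
Let $\rho\geq1$ be an integer and let $H\geq1$. There is a $c>0$ with the following property. Suppose that $M$ is a rational matrix with entries at most $H$ in absolute value, each of whose rows has a common denominator at most $Q$. If $M$ is entrywise within $cQ^{-2}$ of a complex matrix $M'$ of rank at most $\rho$, then $M$ has rank less than $2\rho$.
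\end{lemma}
\begin{proof}
Expand a minor of size $2\rho$ multilinearly in the rows of $M'$ and $M-M'$. Each non-zero term uses at least $\rho$ rows of $M-M'$, so the minor is $O_{\rho,H}(c^\rho Q^{-2\rho})$. A non-zero minor has absolute value at least $Q^{-2\rho}$, which is impossible for small $c$.
\end{proof}

\begin{lemma}\label{lem:cramer}
Fix finitely many polynomials in $\cO[\xi_1,\dots,\xi_{2d}]$. Suppose that they are linearly dependent over $\bC$ on a set of rational points of size $O(1)$, each having a common denominator at most $m$. Then on this set they satisfy a non-trivial linear relation whose coefficients $p$ lie in $\cO\cap E_{O(1)}$ and have $|p|\ll m^{O(1)}$.
\end{lemma}
\begin{proof}
Clear denominators in each row of the matrix of values. The entries then lie in $\cO\cap E_{O(1)}$ and have norm $\ll m^{O(1)}$. The same is true of all minors, as the number of columns is bounded. By Cramer's rule there is a non-zero vector in the kernel whose non-zero entries are, up to sign, minors.
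\end{proof}

Call $P\in\cO[w_1,w_2]$ \emph{small} if $P\in E_{O(1)}$ and $|P|\ll m^{O(1)}$. The constants here are those produced by the two applications of Lemma~\ref{lem:cramer} below. We use Theorem~\ref{thm:bezout} for a module $E$ which contains all small polynomials.

\subsection{Real-analytic equations}

Fix $0<\delta<1/10$, depending only on $A$, so small that $f$ lifts on each ball $B_X(a,4\delta)$ to a holomorphic map $f_a$ into $\bC^d$. We choose $f_a$ to have size $O(1)$, and use it to regard the $\xi_j$ and $w_1,w_2$ as functions on this ball.

Choose an integer $k\geq1$ so large that $t=\lceil6k/\eps\rceil$ satisfies $2t^2\leq(k+1)^3$. Fix distinct integers $\tau_0,\dots,\tau_k$ of size $O(1)$ such that $|\xi_j-\tau_i|\geq1$ on all these balls. Put $\eta=c_1m^{-\eps}$, where $c_1\leq\delta/2$ is a sufficiently small constant.

\begin{lemma}\label{lem:first}
For each $a\in X$ and each $1\leq j\leq2d$, there are small polynomials $p_{j,0},\dots,p_{j,k}$, not all zero, such that
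\begin{equation}\label{eq:relation}
\sum_{i=0}^k\frac{p_{j,i}(w_1,w_2)}{\xi_j-\tau_i}=0\qquad\text{on }S\cap B_X(a,\eta)\,.
\end{equation}
\end{lemma}
\begin{proof}
Lift these points to a disc $B(\tilde a,\eta)$ above $B_X(a,\eta)$, and form the matrix of values of the monomials in $\xi$ of degree at most $3k$. Its rows have denominators at most $m^{3k}$. The $\xi_j$ are bounded and harmonic on $B(\tilde a,4\delta)$. So on $B(\tilde a,\eta)$ each monomial is within $O(\eta^t)$ of its Taylor polynomial of degree less than $t$ in two real variables. As $\eta^t\leq c_1m^{-6k}$, Lemma~\ref{lem:rank} shows that the matrix has rank less than $2t^2$.

It follows that the $(k+1)^3$ polynomials
\[
w_1^{l_1}w_2^{l_2}\prod_{i'\neq i}(\xi_j-\tau_{i'})\qquad(0\leq l_1,l_2,i\leq k)
\]
are linearly dependent on these points. Apply Lemma~\ref{lem:cramer}, and divide the resulting relation by $\prod_i(\xi_j-\tau_i)$.
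\end{proof}

Let $\cA$ be a maximal $\eta$-separated subset of $S$. The balls $B_X(a,\eta)$ for $a\in\cA$ cover $S$. Lifting to $\bH$ shows that any ball of radius $1$ in $X$ contains $O(\eta^{-2})$ points of $\cA$.

For $a\in\cA$, take the polynomials of Lemma~\ref{lem:first}. Let $Z_a$ be the set of points of $B_X(a,\delta)$ at which some non-zero polynomial among the $p_{j,i}$ and the $p_{j,i}-p_{j,i'}$ vanishes. This set is finite by Lemma~\ref{lem:independent}. Put $Z=\bigcup_aZ_a$.

\begin{lemma}\label{lem:branch}
We have $\#Z\ll m^{2\eps}g\log gm$.
\end{lemma}
\begin{proof}
Suppose that $B(x,\delta)$ meets the preimage of $Z_a$ in $\bH$. Then $x$ lies over $B_X(a,2\delta)$, and the disc projects into $B_X(a,3\delta)$. On it, $f_a$ pulls back to $\tilde f-\lambda$ for some $\lambda\in\Lambda$ with $|\lambda-\tilde f(x)|\ll1$. So the disc contains $O(\nu(x,R))$ points of that preimage, for a suitable $R=(gm)^{O(1)}$. By \eqref{eq:average},
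\[
\#Z\ll\sum_{a\in\cA}\int_{B_X(a,2\delta)}\nu(x,R)\,dx\ll\eta^{-2}\int_X\nu(x,R)\,dx\,,
\]
and we conclude by Theorem~\ref{thm:bezout}.
\end{proof}

\subsection{Holomorphic equations}

Let $\pi\colon Y\to X$ be the cover attached to $Z$ by Lemma~\ref{lem:cover}. Then $f\circ\pi$ is tame, and
\begin{equation}\label{eq:genus}
g(Y)\ll m^{2\eps}g\log gm\,.
\end{equation}
For the rest of this section, $\bH$ is the universal cover of $Y$, and $S'\subset\bH$ is the preimage of $S\smallsetminus Z$. The map $\bH\to X$ does not increase distances.

Choose an integer $k'$ so large that $t'=\lceil4dk'/\eps\rceil$ satisfies $2k^{2d}t'\leq\binom{k'+2}2$. Put $\eta'=c_2m^{-\eps}$, where $c_2$ is another sufficiently small constant.

\begin{lemma}\label{lem:second}
Let $\Sigma\subseteq S'$ be a non-empty set of diameter at most $\eta'$, whose image in $X$ lies in $B_X(a,\eta)$ for some $a\in\cA$. Then there is a non-zero small polynomial $P$ such that $P\circ f_a$ vanishes on the image of $\Sigma$.
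\end{lemma}
\begin{proof}
Fix $z_0\in\Sigma$. The disc $B(z_0,\delta/2)$ maps into $B_X(a,\delta)$, and we pull all our functions back to it. No non-zero $p_{j,i}$ vanishes at any point of $\Sigma$. For each $j$, choose an index $i(j)$ maximising $|p_{j,i}(z_0)|$, and put $\varphi_{j,i}=p_{j,i}/p_{j,i(j)}$. By the choice of $Z$, each $\varphi_{j,i}$ is constant or satisfies the hypothesis of Lemma~\ref{lem:fermat} on this disc. Since $|\varphi_{j,i}(z_0)|\leq1$, there is a constant $\delta'>0$ such that all the $\varphi_{j,i}$ are holomorphic and bounded by $2$ on $B(z_0,\delta')$.

Put $\zeta_j=1/(\xi_j-\tau_{i(j)})$, so that $0<|\zeta_j|\leq1$. On $\Sigma$, the relation \eqref{eq:relation} becomes
\[
1+\sum_{i\neq i(j)}\frac{\varphi_{j,i}(z)}{1+(\tau_{i(j)}-\tau_i)\zeta_j}=0\,.
\]
Clearing denominators gives an equation of degree $k$ for $\zeta_j$. Its leading coefficient is the non-zero integer $\prod_{i\neq i(j)}(\tau_{i(j)}-\tau_i)$, and its other coefficients are holomorphic and $O(1)$ on $B(z_0,\delta')$. Using these equations repeatedly, we can write each monomial $\zeta^{\mathbf e}$ with $0\leq e_1,\dots,e_{2d}\leq k'$ in the form
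\[
\zeta^{\mathbf e}=\sum_{0\leq e'_1,\dots,e'_{2d}<k}h_{\mathbf e,\mathbf e'}(z)\,\zeta^{\mathbf e'}\qquad\text{on }\Sigma\,,
\]
where the $h_{\mathbf e,\mathbf e'}$ are holomorphic and $O(1)$ on $B(z_0,\delta')$.

Replace each $h_{\mathbf e,\mathbf e'}$ by its Taylor polynomial at $z_0$ of degree less than $t'$, which is now a polynomial in \emph{one} complex variable. This shows that the matrix of values of the $\zeta^{\mathbf e}$ on $\Sigma$ is within $O(c_2m^{-4dk'})$ of a matrix of rank at most $k^{2d}t'$. Each $\zeta_j$ is rational on $\Sigma$ with denominator $O(m)$, so the rows have denominators $O(m^{2dk'})$. By Lemma~\ref{lem:rank}, the matrix has rank less than $\binom{k'+2}2$.

Since $\xi_j=\tau_{i(j)}+1/\zeta_j$, the $\binom{k'+2}2$ functions $w_1^{l_1}w_2^{l_2}\prod_j\zeta_j^{k'}$ with $l_1+l_2\leq k'$ are linear combinations of the $\zeta^{\mathbf e}$. So the monomials $w_1^{l_1}w_2^{l_2}$ are linearly dependent on $\Sigma$, and Lemma~\ref{lem:cramer} provides $P$.
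\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tame-count}]
For any $y\in\bH$, the set $S'\cap B(y,\delta)$ can be partitioned into $O((\eta\eta')^{-2})=O(m^{4\eps})$ sets as in Lemma~\ref{lem:second}. Each of these has at most $\nu_Y(y,R)$ elements. Here $\nu_Y$ is the function of \S\ref{s:bezout} for the tame map $f\circ\pi$, and $R=(gm)^{O(1)}$ is taken to be at least $g(Y)$. By \eqref{eq:average} and Theorem~\ref{thm:bezout}, both applied on $Y$,
\[
\#(S\smallsetminus Z)\ll m^{4\eps}\int_Y\nu_Y(y,R)\,dy\ll m^{4\eps}g(Y)\log gm\,.
\]
Together with \eqref{eq:genus} and Lemma~\ref{lem:branch}, this proves the proposition. Since $\eps$ was arbitrary, Theorem~\ref{thm:count} follows.
\end{proof}

\section{Common divisors, tangencies and torsion}\label{s:consequences}

\subsection{Proof of Theorem~\ref{thm:gcd}}

Put $m=\lceil(1+N/g)^{1/2}\rceil$, and let $X'$ be a connected component of the pullback of $[m]\colon A\to A$ along $f$. It is an \'etale cover of $X$ of some degree $e\leq m^{2d}$, and it carries a non-elliptic morphism $f'\colon X'\to A$ such that $[m]\circ f'$ is the pullback of $f$. Its genus is at most $eg$, and $\deg f'^*L=eN/m^2\leq eg$.

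Every point above $f^{-1}(0)$ maps into $A[m]$. So Theorem~\ref{thm:count} gives
\[
e\cdot\#f^{-1}(0)\ll m^\eps eg\,(\log2eg)^2\ll m^{2\eps}eg\,(\log g)^2\,.
\]
It remains to restore the multiplicities. Choose an invariant differential $\omega$ with $f^*\omega\neq0$. At a point of multiplicity $l$ in $f^{-1}(0)$, the form $f^*\omega$ vanishes to order at least $l-1$. Hence $\gcd(f)\leq\#f^{-1}(0)+2g-2$, and the theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm:abc}}

The principle that multiple intersections are controlled by a gcd involving the derivative goes back to \cite{yamanoi,cz}. Here we implement it with Gauss maps.

The components of $D$ are disjoint, so we may assume that $D$ is connected. For $x\in f^{-1}(D)$, let $e_x$ be the multiplicity of $f^*D$ and $a_x$ the order of vanishing of $df$, and put $b_x=e_x-1-a_x\geq0$. We have $\sum a_x\leq2g-2$, so our task is to bound $\sum b_x$. If $D$ is elliptic, then the invariant differential vanishing along $D$ pulls back to a non-zero form on $X$ with a zero of order $e_x-1$ at each $x$, and we are done.

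Otherwise, the Gauss map $D\to\bP^1$ is finite, of some degree $s$. The Gauss map $X\to\bP^1$ of $f$ is non-constant, and has degree at most $2g-2$. Let $X_i$ be the normalisations of the irreducible components of $X\times_{\bP^1}D$, of which there are at most $s$. Each is a cover of $X$ of degree at most $s$, branched over $O(g)$ points, so $g\leq g(X_i)\ll g$.

The two projections give maps $f_i,y_i\colon X_i\to A$ with parallel derivatives, and $\deg y_i^*L\ll g$. If some $f_i-y_i$ is constant, then $N\ll g$ and there is nothing to prove. If not, each $f_i-y_i$ has the same Gauss map as $f_i$, and so is non-elliptic. Its height is $O(N+g)$ by the parallelogram law. In view of Theorem~\ref{thm:gcd}, it suffices to show that
\begin{equation}\label{eq:tangency}
\sum_xb_x\leq s\sum_i\gcd(f_i-y_i)\,.
\end{equation}

Let $b_x>0$, and let $t$ be a local parameter at $x$. In suitable linear coordinates centred at $f(x)$, the curve $D$ is a graph $z_2=\psi(z_1)$, and $f=(z_1(t),z_2(t))$. The function $z_2'-\psi'(z_1)z_1'$ has order $a_x+b_x>a_x$. So $z_1'$ has order exactly $a_x$, and the slope $\sigma=z_2'/z_1'$ is holomorphic, with $\sigma-\psi'(z_1)$ of order $b_x$.

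By Weierstrass preparation, $\psi'(w)-\sigma(t)$ is a unit times a monic polynomial in $w$ of degree at most $s$. Substituting $w=z_1(t)$, we find a Puiseux root $w(t)$ such that $z_1(t)-w(t)$ has order at least $b_x/s$. This root defines a point above $x$ on some $X_i$, near which $y_i=(w,\psi(w))$. As $z_2-\psi(z_1)$ has order $e_x\geq b_x$, the fibre of $f_i-y_i$ over $0$ has multiplicity at least $b_x/s$ at this point. Summing over $x$ gives \eqref{eq:tangency}. \qed

\subsection{Proof of Theorem~\ref{thm:mm}}

By a theorem of Masser \cite{masser}, there are constants $c,\beta>0$, depending on $A/K$, such that every torsion point of order $l$ has degree at least $cl^\beta$ over $K$. If such a point lies on $X_0$, then so do all its conjugates over $K'$. Applying Theorem~\ref{thm:count} to the normalisation of $X_0$, with exponent $\beta/2$, we obtain
\[
l^\beta/[K':K]\ll l^{\beta/2}(g+N)^2\,.
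\]
So the torsion points on $X_0$ have order at most some $m\ll\bigl([K':K](g+N)\bigr)^{4/\beta}$. A second application of Theorem~\ref{thm:count}, with this $m$ and with exponent $\beta\eps/8$, completes the proof. \qed

\begin{thebibliography}{EMM98}

\bibitem[BNZ24]{bnz} G.~Binyamini, D.~Novikov and B.~Zak, \emph{Wilkie's conjecture for Pfaffian structures}, Ann. of Math. (2) \textbf{199} (2024).

\bibitem[BP89]{bp} E.~Bombieri and J.~Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989).

\bibitem[Bus92]{buser} P.~Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Progress in Mathematics 106, Birkh\"auser, 1992.

\bibitem[CZ08]{cz} P.~Corvaja and U.~Zannier, \emph{Some cases of Vojta's conjecture on integral points over function fields}, J. Algebraic Geom. \textbf{17} (2008).

\bibitem[DZ26]{dz} P.~Dolce and F.~Zucconi, \emph{Uniform bounds for singularities of curves in abelian varieties}, arXiv:2612.13526.

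\bibitem[EMM98]{emm} A.~Eskin, G.~Margulis and S.~Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. (2) \textbf{147} (1998).

\bibitem[ES92]{es} A.~Eremenko and M.~Sodin, \emph{The value distribution of meromorphic functions and meromorphic curves from the point of view of potential theory}, St. Petersburg Math. J. \textbf{3} (1992).

\bibitem[Gao26]{gao} G.~Gao, \emph{GCD and ABC inequalities for abelian varieties over function fields}, arXiv:2610.20379.

\bibitem[GM17]{gm} A.~Galateau and C.~Mart\'inez, \emph{A bound for the torsion on subvarieties of abelian varieties}, preprint, 2017.

\bibitem[Lev26]{levin} A.~Levin, \emph{A classical proof of Vojta's conjecture for blowups of abelian surfaces and Silverman's GCD conjecture for elliptic divisibility sequences}, arXiv:2612.27652.

\bibitem[Mas84]{masser} D.~Masser, \emph{Small values of the quadratic part of the N\'eron--Tate height on an abelian variety}, Compositio Math. \textbf{53} (1984).

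\bibitem[PZ08]{pz} J.~Pila and U.~Zannier, \emph{Rational points in periodic analytic sets and the Manin--Mumford conjecture}, Rend. Lincei Mat. Appl. \textbf{19} (2008).

\bibitem[Sil05]{silverman} J.~H.~Silverman, \emph{Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups}, Monatsh. Math. \textbf{145} (2005).

\bibitem[Yam04]{yamanoi} K.~Yamanoi, \emph{Holomorphic curves in abelian varieties and intersections with higher codimensional subvarieties}, Forum Math. \textbf{16} (2004).

\end{thebibliography}

\end{document}
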